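\documentclass[notitlepage,aps,onecolumn,amsmath,amssymb,pra]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal H}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}
\title{Entanglement entropy after a quench from an arbitrary periodic state of lattice fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasiparticle description of entanglement spreading in free fermionic systems has been derived microscopically for particular Gaussian initial states, and is otherwise used as an ansatz. We prove it for the von Neumann entropy and every periodic initial state, pure or mixed, Gaussian or not, in any dimension and for subsystems of general shape. In the scaling limit the entropy is a space integral of the entropy density carried by a set of momenta in the initial state. We show that this density always exists and bound its finite-size error. We deduce that the scaled entropy of an interval is concave and non-decreasing in time and, for clustering states in the XX chain, that it tends to the thermodynamic entropy. For a dilute gas of non-Gaussian multiplets we obtain the full evolution explicitly at leading order. The formula extends to all R\'enyi entropies for states prepared by finite-depth circuits, but not for all periodic states. Finally, we prove a conjecture on the largest ratio between diagonal and thermodynamic entropies.
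\end{abstract}
\maketitle

\section{Introduction}

The growth of entanglement after a global quench explains how a part of an isolated quantum system can acquire a thermodynamic entropy. The basic quantity is the von Neumann entropy of the reduced density matrix of a subsystem $A$,
\be
S_A(t)=-\Tr\boldsymbol\rho_A(t)\log\boldsymbol\rho_A(t)\,.
\ee
In systems with stable excitations its evolution is usually understood through the quasiparticle picture of Calabrese and Cardy~\cite{CC}. If the quench creates independent pairs with velocities $\pm v(k)$, the picture gives, for an interval of length $\ell$,
\be
S_A(t)\simeq\int_{-\pi}^{\pi}\frac{\dd k}{2\pi}\,\min(2|v(k)|t,\ell)\,h(n(k))\,,\qquad h(x)\equiv-x\log x-(1-x)\log(1-x)\,,
\label{eq:pair}
\ee
where $n(k)$ is the mode occupation. This formula was derived for the XY chain in Ref.~\cite{FC} and extended, as a conjecture, to interacting integrable models in Ref.~\cite{AC}.

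Generic initial states do not create pairs. Bertini, Tartaglia and Calabrese~\cite{BTC} showed that \eqref{eq:pair} fails for states with one fermion in each cell of $\nu>2$ sites. They postulated the entropy carried by a split $\nu$-plet of excitations and confirmed the resulting formula numerically. Related prescriptions were then given for more general Gaussian states~\cite{BFPC,BCal,CA,SA} and for higher dimensions~\cite{GJSB}, and Ref.~\cite{CA} derived the prescription \emph{ab initio} for one quench that produces quadruplets.

Much less is known when the initial state is not Gaussian, which is the situation after switching off an interaction. Casini, Liu and Mezei~\cite{CLM} introduced a phenomenological model in which each point emits freely streaming excitations with an arbitrary entanglement pattern. Bastianello and Collura~\cite{BCol} made the corresponding proposal for a fermionic chain: the contribution of each point should be an entanglement entropy of the initial state in momentum space. They evaluated this ansatz perturbatively for R\'enyi entropies of integer index and tested it numerically, but their expansion does not reach the von Neumann entropy. To our knowledge the ansatz has not been derived for non-Gaussian states, and it has not been shown that the entropy density it requires exists. The obstacle is that the available derivations express $S_A$ through two-point functions~\cite{Peschel}.

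In this paper we prove the von Neumann version of the ansatz for every periodic initial state, in any dimension. We assume neither Wick's theorem nor any decay of correlations. The formula is therefore that of Refs.~\cite{CLM,BCol}, and our contribution is its proof, the construction of its weight, and the consequences listed in the abstract. The idea is to regard the entropy as a function of a subspace of single-particle states. This function is so stable under changes of the subspace that a semiclassical approximation of the one-body dynamics controls the many-body entropy.

Sections~\ref{sec:model}--\ref{sec:stat} introduce the model, the initial states and the stationary state. The main result is proved and applied in Section~\ref{sec:dyn}. Section~\ref{sec:diag} concerns the diagonal entropy and Section~\ref{sec:concl} contains our conclusions. The technical estimates are collected in six appendices.

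\section{Model}
\label{sec:model}

We work in infinite volume, with $q$ species of fermions on $\mathbb Z^d$ and a finite-range Hamiltonian
\be
\hat H=\sum_{x,y}\sum_{a,a'=1}^q c^\dagger_{x,a}\,\cH_{aa'}(x-y)\,c_{y,a'}\,.
\label{eq:H}
\ee
For a single-particle vector $f$ we write $c^\dagger(f)=\sum f_{x,a}c^\dagger_{x,a}$, so that $e^{i\hat Ht}c^\dagger(f)e^{-i\hat Ht}=c^\dagger(e^{i\cH t}f)$.

In momentum space $\cH$ is an analytic $q\times q$ matrix $\cH(k)$. Its eigenvalues $\varepsilon_b(k)$ and orthonormal eigenvectors $u_b(k)$ can be chosen smooth outside a closed set $Z$ of measure zero, and we fix such a choice. A quasiparticle has a label $\kappa=(k,b)$ and a bounded velocity $v(\kappa)=\nabla\varepsilon_b(k)$, which we set to zero on $Z$. The measure of a set $K$ of labels is $|K|=\sum_b\int\dd^dk\,(2\pi)^{-d}1_K(k,b)$. We call $K$ \emph{regular} if its boundary has measure zero. Our main example is the XX chain, with $d=q=1$ and $v(k)=2J\sin k$, $J>0$.

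Pairing terms, as in the Ising chain, are covered by the standard doubling trick. Write $\hat H=\frac i4\sum \mathcal A_{ij}\gamma_i\gamma_j$ in terms of Majorana operators, take an independent copy $\gamma'_i$ of the system, and set $\tilde c_i=(\gamma_i+i\gamma_i')/2$. Then $\hat H+\hat H'=\sum i\mathcal A_{ij}\tilde c_i^\dagger\tilde c_j$ has the form \eqref{eq:H}, and the entropy of every region is doubled.

\section{Initial states}
\label{sec:states}

The initial state $\avg{\,\cdot\,}$ may be pure or mixed. We require only that it is even, \emph{i.e.} that odd products of fermions have zero expectation, and that it is invariant under $\nu\mathbb Z^d$ for some integer $\nu$. We call such a state \emph{periodic}.

Let $B=\{0,\dots,m-1\}^d$, where throughout the paper $m$ is a multiple of $\nu$. By subadditivity the initial entropy density exists,
\be
s_0=\lim_{m\to\infty}\frac{S_B(0)}{m^d}=\inf_m\frac{S_B(0)}{m^d}\,,\qquad\text{so that}\qquad 0\le\zeta_m\equiv\frac{S_B(0)}{m^d}-s_0\longrightarrow0\,.
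\label{eq:zeta}
\ee
For a product of identical cell states $\zeta_m=0$.

Two families on the chain will serve as examples. The first is the Gaussian family of Ref.~\cite{BTC},
\be
\ket{\Phi}=\prod_j\Big(\sum_{l=0}^{\nu-1}a_l\,c^\dagger_{\nu j+l}\Big)\ket0\,,\qquad\sum_l|a_l|^2=1\,.
\label{eq:BTC}
\ee
The second is
\be
\ket{\Psi_\lambda}=\prod_j\big(\sqrt{1-\lambda}+\sqrt\lambda\,\Psi^\dagger_j\big)\ket0\,,\qquad0<\lambda<1\,,
\label{eq:dilute}
\ee
where $\Psi_j^\dagger$ creates an even number $N\ge2$ of fermions in the $j$-th cell, with a normalised antisymmetric wave function $\Psi(x_1,\dots,x_N)$. For $N\ge4$ these states are not Gaussian, and two-point functions do not determine their entropy. For instance, for $N=\nu=4$ the pure state \eqref{eq:dilute} has the same two-point functions as the infinite-temperature state at filling $\lambda$.

\section{The post-quench stationary state}
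\label{sec:stat}

To discuss late times we specialise to the XX chain and use three further conditions, none of which is needed for the main result:
\begin{itemize}
\item[(i)] $m\zeta_m$ is bounded.
\item[(ii)] Each connected correlation function of $c$ and $c^\dagger$ is absolutely summable when one of its points is fixed.
\item[(iii)] $\avg{c_xc_y}=0$.
\end{itemize}
Products of cells satisfy (i) and (ii). The states \eqref{eq:BTC}, and the states \eqref{eq:dilute} with $N\ge4$, also satisfy (iii). Under (ii) the mode occupation
\be
n(k)=\frac1\nu\sum_{x=0}^{\nu-1}\sum_{y\in\mathbb Z}e^{ik(x-y)}\avg{c_x^\dagger c_y}
\ee
is continuous. The generalised Gibbs ensemble is the Gaussian state with these occupations, and its entropy density is the Yang--Yang entropy
\be
s_{\rm YY}=\int_{-\pi}^\pi\frac{\dd k}{2\pi}\,h(n(k))\,.
\ee
Relaxation of clustering states to Gaussian ones is well known for a \emph{fixed} subsystem~\cite{LR,Gluza}. It does not by itself fix the entropy when the size of the subsystem is proportional to $t$, which is the regime considered next.

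\section{Dynamics of entanglement entropy}
\label{sec:dyn}

\subsection{Entropy of a set of modes}

Let $P$ be a finite-rank orthogonal projector on the single-particle space. The operators $c(f)$, $c^\dagger(f)$ with $f$ in its range generate a full matrix algebra. We denote by $S[P]$ the von Neumann entropy of the \emph{initial} state restricted to this algebra. Since the evolution is linear in the fermions,
\be
S_A(t)=S\big[e^{i\cH t}\,1_A\,e^{-i\cH t}\big]\,,
\label{eq:heis}
\ee
where $1_A$ projects on the sites of $A$. Two properties of $S[\,\cdot\,]$ will replace Wick's theorem.

\emph{Continuity.} Suppose that $\avg{c^\dagger(f)c(f)}\le\bar n\le1$ for all unit vectors $f$. The choice $\bar n=1$ is always allowed. Then
\be
\big|S[P]-S[Q]\big|\le\pi\,\eta(\bar n)\,(\Tr P+\Tr Q)^{1/2}\,\|P-Q\|_2\,,\qquad\eta(\bar n)\equiv\bar n\log\frac{e^2}{\bar n}\,,
\label{eq:cont}
\ee
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The proof is in Appendix~\ref{app:cont}. It rests on a bound of the ``small incremental entangling'' type~\cite{Bravyi,VAMV}, which we refine to keep the dependence on $\bar n$.

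\emph{Approximate additivity.} Let a cube of side $M$ be tiled by boxes $B_j=B+mj$, and let $Q_j$ be any projectors supported in $B_j$. Then
\be
0\le\sum_jS[Q_j]-S\Big[\sum_jQ_j\Big]\le M^d\,\zeta_m\,.
\label{eq:add}
\ee
To see this, note that the restrictions of the state to the boxes are even, so their product is a well-defined state~\cite{AM}. The middle term of \eqref{eq:add} is the relative entropy between the true state and this product, both restricted to the modes of $\sum_jQ_j$. Relative entropy cannot increase under restriction to a subalgebra~\cite{Lindblad}. The middle term is therefore largest for $Q_j=1_{B_j}$, where it equals $M^d(\zeta_m-\zeta_M)$.

\subsection{Entropy in momentum space}

The plane waves
\be
\phi_\kappa(x)=m^{-d/2}\,1_B(x)\,e^{ik\cdot x}\,u_b(k)\,,\qquad k\in\tfrac{2\pi}{m}\mathbb Z^d\ \ \mathrm{mod}\ 2\pi\,,
\ee
form an orthonormal basis of the modes of $B$. Sums over $\kappa$ will always run over this grid. We define
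\be
Q_m(K)=\sum_{\kappa\in K}|\phi_\kappa\rangle\langle\phi_\kappa|\,,\qquad\sigma_m(K)=\frac{S[Q_m(K)]}{m^d}\,,\qquad\sigma(K)=\lim_{m\to\infty}\sigma_m(K)\,.
\label{eq:sigma}
\ee
Thus $\sigma(K)$ is the entropy per site of the quasiparticles with labels in $K$. It is the weight of Ref.~\cite{BCol}, regularised here by restricting the infinite system to a box.

In Appendix~\ref{app:sigma} we prove that the limit exists for every periodic state and every regular $K$, and that
\be
|\sigma(K)-\sigma_m(K)|\le\pi\,\eta(\bar n)\,\big(|K|+|K|_m\big)^{1/2}\,\delta_m(K)^{1/2}+\zeta_m\,.
\label{eq:error}
\ee
Here $|K|_m=m^{-d}\Tr Q_m(K)$ and
\be
\delta_m(K)=m^{-d}\,\|\Pi_K1_B-Q_m(K)\|_2^2\longrightarrow0\,,
\ee
where $\Pi_K$ projects on the labels $K$ in the infinite lattice. The quantity $\delta_m$ does not depend on the state. Clearly $\sigma(\emptyset)=0$, and the set of all labels has weight $s_0$. Strong subadditivity, which holds for disjoint groups of fermionic modes~\cite{AM}, gives
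\be
\sigma(K)+\sigma(K')\ge\sigma(K\cup K')+\sigma(K\cap K')\,.
\label{eq:ssa}
\ee

We shall also need the momentum content of $\phi_\kappa$. A measurement of the label in this state returns $\kappa'=(k',b')$ with probability
\be
|\langle u_{b'}(k'),u_b(k)\rangle|^2\prod_{i=1}^dF_m(k_i'-k_i)\,\dd^dk'\,,\qquad F_m(z)=\frac{\sin^2(mz/2)}{2\pi m\sin^2(z/2)}\,.
\label{eq:fejer}
\ee
We write $\mathbb E_\kappa$ for the corresponding average. For any bounded function $f$ of the label that is continuous almost everywhere, Appendix~\ref{app:sigma} shows that
\be
\lim_{m\to\infty}m^{-d}\sum_\kappa\mathbb E_\kappa|f(\kappa')-f(\kappa)|=0\,.
\label{eq:conc}
\ee

\subsection{Semiclassical formula}

We can now state the main result.

\medskip\noindent\textbf{Theorem.} \emph{Let $\Omega\subset\mathbb R^d$ be bounded, with boundary of zero volume, and let $A=\ell\Omega\cap\mathbb Z^d$. For every periodic initial state and every $\tau\ge0$,}
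\be
\lim_{\ell\to\infty}\frac{S_A(\tau\ell)}{\ell^d}=\mathcal S(\tau)\equiv\int_{\mathbb R^d}\dd^dx\;\sigma(K_x)\,,\qquad K_x=\{\kappa:\ x+\tau v(\kappa)\in\Omega\}\,.
\label{eq:main}
\ee

\medskip
Each point $x$ thus contributes the joint entropy of those of its quasiparticles that reach the subsystem. The region $\Omega$ need not be connected, so \eqref{eq:main} also determines mutual and multipartite informations.

For the proof we fix $m$, set $t=\tau\ell$, and compare two projectors,
\be
P=e^{i\cH t}\,1_A\,e^{-i\cH t}\,,\qquad Q=\sum_{j\in\mathbb Z^d}Q_{m,j}(K_{mj/\ell})\,,
\ee
where $Q_{m,j}$ is the translate of $Q_m$ to $B_j$. The first gives the exact entropy by \eqref{eq:heis}. The second selects the wave packets whose classical trajectories end in $\ell\Omega$. We let $\ell\to\infty$ first and $m\to\infty$ afterwards.

\emph{Step 1: the packets move ballistically.} This is a standard argument~\cite{GJS}. Let $X$ be the position measured in the state $e^{-i\cH t}\phi_\kappa$, and let $\hat\phi_\kappa$ be the Fourier transform of $\phi_\kappa$. The characteristic function of $X/\ell$ is
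\be
\mathbb E\,e^{i\xi\cdot X/\ell}=\int\frac{\dd^dk'}{(2\pi)^d}\,\hat\phi_\kappa(k')^\dagger\,e^{i\cH(k')\tau\ell}\,e^{-i\cH(k'-\xi/\ell)\tau\ell}\,\hat\phi_\kappa(k'-\xi/\ell)\,.
\ee
For $k'\notin Z$ the product of the two exponentials tends to $\sum_{b'}e^{i\tau\xi\cdot v(k',b')}u_{b'}u_{b'}^\dagger$. By dominated convergence, $X/\ell$ converges in distribution to $\tau v(\kappa')$, with $\kappa'$ distributed as in \eqref{eq:fejer}.

\emph{Step 2: the projectors are close.} Let $g(y)=|\Omega\cap(\Omega+y)|$, a bounded and continuous function. We have
\be
\Big(\frac m\ell\Big)^d\sum_j1_\Omega\Big(\frac{mj}\ell+y\Big)\,1_\Omega\Big(\frac{mj}\ell+y'\Big)\longrightarrow g(y-y')
\label{eq:riemann}
\ee
uniformly in $y$ and $y'$. Indeed, the error is at most twice the volume of the neighbourhood of $\partial\Omega$ of radius $\sqrt d\,m/\ell$. In particular, $\ell^{-d}\Tr P$ and $\ell^{-d}\Tr Q$ both tend to $q|\Omega|$. Translation invariance of $\cH$ gives
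\be
\Tr PQ=\sum_\kappa\sum_j1_\Omega\Big(\frac{mj}\ell+\tau v(\kappa)\Big)\;\mathbb E\,1_\Omega\Big(\frac{mj}\ell+\frac X\ell\Big)\,.
\ee
Using \eqref{eq:riemann}, Step 1 and $\|P-Q\|_2^2=\Tr P+\Tr Q-2\Tr PQ$, we obtain
\be
\lim_{\ell\to\infty}\frac{\|P-Q\|_2^2}{\ell^d}=\Delta_m\equiv\frac2{m^d}\sum_\kappa\mathbb E_\kappa\big[g(0)-g\big(\tau v(\kappa)-\tau v(\kappa')\big)\big]\,.
\ee
By \eqref{eq:conc} applied to the components of $v$, and the continuity of $g$, we have $\Delta_m\to0$ as $m\to\infty$.

\emph{Step 3: the boxes contribute additively.} The velocities are bounded, so for large $\ell$ the projector $Q$ is supported in a cube of side at most $C\ell$, with $C$ independent of $m$. By \eqref{eq:add} and periodicity,
\be
\Big|S[Q]-m^d\sum_j\sigma_m(K_{mj/\ell})\Big|\le(C\ell)^d\,\zeta_m\,.
\ee
The function $x\mapsto\sigma_m(K_x)$ is bounded and has bounded support. It is locally constant outside the finitely many null sets $\partial\Omega-\tau v(\kappa)$, so its Riemann sums converge. Applying \eqref{eq:cont} with $\eta(1)=2$, we find
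\be
\limsup_{\ell\to\infty}\Big|\frac{S_A(\tau\ell)}{\ell^d}-\int\dd^dx\,\sigma_m(K_x)\Big|\le2\pi\sqrt{2q|\Omega|\,\Delta_m}+C^d\zeta_m\,.
\label{eq:almost}
\ee

\emph{Step 4: the limit $m\to\infty$.} Outside $Z$, the boundary of $K_x$ lies in $\{\kappa:x+\tau v(\kappa)\in\partial\Omega\}$. By Fubini's theorem this set has measure zero for almost every $x$. Hence $\sigma_m(K_x)\to\sigma(K_x)$ almost everywhere. The integrals converge because $0\le\sigma_m\le q\log2$, and the right-hand side of \eqref{eq:almost} tends to zero. This proves \eqref{eq:main}.

\subsection{Consequences}

\subsubsection{Gaussian states}

For the states \eqref{eq:BTC}, a discrete Fourier transform over the cells of $B$ writes the state of the box as
\be
\prod_p\Big(\sum_{j=1}^\nu\alpha_j(p)\,c^\dagger(\phi_{k_j(p)})\Big)\ket0\,,\qquad k_j(p)=p-\frac{2\pi(j-1)}\nu\,,\qquad|\alpha_j(p)|^2=n(k_j(p))\,,
\ee
where $p$ runs over the grid in a reduced zone of length $2\pi/\nu$. Each factor contains one fermion, which is either in $K$ or outside it. Therefore
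\be
\sigma(K)=\int_{\pi-2\pi/\nu}^\pi\frac{\dd p}{2\pi}\;h\Big(\sum_{j:\,k_j(p)\in K}n(k_j(p))\Big)\,.
\ee
This is the weight postulated in Ref.~\cite{BTC}. Equation~\eqref{eq:main} proves the formula of that paper for all $\nu$ and all $t/\ell$.

More generally, consider a Gaussian state with summable correlations and $\avg{cc}=0$, a condition that doubling always enforces. The entropy of a set of modes is $\Tr h(\mathcal C)$, with $\mathcal C$ their correlation matrix~\cite{Peschel}. The correlation matrix of $B$ differs from its periodised version by $o(m^d)$ in trace norm, which changes such entropies by $o(m^d)$. The periodised matrix is block diagonal, with blocks $\mathcal C(p)$ that couple the momenta $p+\frac{2\pi}\nu\mathbb Z^d$. Hence
\be
\sigma(K)=\int\frac{\dd^dp}{(2\pi)^d}\,\Tr h\big(\mathcal C_K(p)\big)\,,
\ee
where the integral runs over the reduced zone and $\mathcal C_K(p)$ keeps the rows and columns in $K$. This proves the multiplet prescription used in Refs.~\cite{BCal,CA,GJSB}.

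\subsubsection{A single interval}

Take $d=1$, $\Omega=[0,1]$ and any periodic state. The substitution $u=-x/\tau$ gives
\be
\mathcal S(\tau)=\tau\,G(1/\tau)\,,\qquad G(a)=\int\dd u\;\sigma(u\le v\le u+a)\,.
\label{eq:interval}
\ee
Applying \eqref{eq:ssa} to two overlapping velocity windows gives $2G(a+a')\ge G(a)+G(a+2a')$. As $G$ is locally bounded, it is concave, and then so is $\mathcal S$. A non-negative concave function on the half line cannot decrease. Thus \emph{$\mathcal S(\tau)$ is concave and non-decreasing for every periodic state}.

For $\tau(v_{\max}-v_{\min})\le1$ at most one end of the window cuts the range of velocities, and
\be
\mathcal S(\tau)=s_0+\Gamma\tau\,,\qquad\Gamma=\int\dd u\,\big[\sigma(v>u)+\sigma(v<u)-s_0\big]\,.
\ee
The growth rate is the mutual information density between fast and slow quasiparticles in the initial state, integrated over the dividing velocity.

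At late times, Appendix~\ref{app:late} shows that in the XX chain conditions (i)--(iii) imply
\be
\lim_{\tau\to\infty}\mathcal S(\tau)=s_{\rm YY}\,.
\label{eq:late}
\ee
So the stationary entanglement entropy equals the thermodynamic entropy for non-Gaussian states as well. By concavity, $\Gamma>0$ whenever $s_{\rm YY}>s_0$. In particular, a state with $s_0=0$ that satisfies (i)--(iii) has strictly linear entanglement growth unless the lattice is empty or full, since a continuous $n(k)$ with $s_{\rm YY}=0$ is identically $0$ or $1$.

\subsubsection{Non-Gaussian multiplets}

For the states \eqref{eq:dilute} the weight can be computed at small $\lambda$. The momenta of a multiplet lie on the surface $\sum_ik_i\in\frac{2\pi}\nu\mathbb Z$. Let $\mu$ be the probability measure on this surface with density $|\hat\Psi(k_1,\dots,k_N)|^2$ with respect to the normalised uniform measure, where $\hat\Psi(k)=\sum_xe^{-i\sum_ik_ix_i}\Psi(x)$. In Appendix~\ref{app:dilute} we prove that, for regular $K$,
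\be
\lim_{\lambda\to0}\frac{\sigma(K)}{\lambda\log(1/\lambda)}=\frac1\nu\,\mu\big(\text{some but not all }k_i\text{ lie in }K\big)\,.
\label{eq:split}
\ee
The limit $\lambda\to0$ is taken \emph{after} the thermodynamic limit. It is the factor $\eta(\bar n)$ in \eqref{eq:error} that allows us to control it.

We insert \eqref{eq:split} in \eqref{eq:main}, using dominated convergence with $\sigma\le\eta(\lambda)$. For an interval, the points $x$ that produce a split multiplet form the union of the sets $[0,1]-\tau v(k_i)$ minus their intersection. Ordering the velocities as $v_1\le\dots\le v_N$, we get
\be
\lim_{\lambda\to0}\frac{\mathcal S(\tau)}{\lambda\log(1/\lambda)}=\frac1\nu\int\dd\mu\,\Big[\min\big(1,\tau(v_N-v_1)\big)+\sum_{i=1}^{N-1}\min\big(1,\tau(v_{i+1}-v_i)\big)\Big]\,.
\label{eq:explicit}
\ee
The initial slope of the right-hand side is $\frac2\nu\int\dd\mu\,(v_N-v_1)$. The pair formula \eqref{eq:pair} would give $\frac2\nu\int\dd\mu\sum_i|v_i|$, which in the XX chain is strictly larger for $N\ge4$.

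The counting of split multiplets resembles the GHZ model of Ref.~\cite{CLM}. It also appears in the R\'enyi entropies of Ref.~\cite{BCol}, for a different family of states, with a prefactor that diverges as the R\'enyi index tends to one. In \eqref{eq:explicit} that divergence is replaced by $\log(1/\lambda)$, the logarithm familiar from perturbative momentum-space entanglement~\cite{BMV}.

\subsubsection{R\'enyi entropies}

Let $S^{(\alpha)}=(1-\alpha)^{-1}\log\Tr\boldsymbol\rho^\alpha$ with $\alpha>0$. Suppose that the initial state is obtained from a periodic product of even cell states by a periodic finite-depth circuit of local, parity-preserving gates. Appendix~\ref{app:renyi} shows that the corresponding weight $\sigma^{(\alpha)}$ exists and that \eqref{eq:main} holds for every $\alpha$.

Some such assumption is necessary. In the XX chain, take the stationary Gaussian state with $n(k)=1/2$ for $v>0$ and $n(k)=0$ for $v<0$, and mix it equally with its mirror image. For $\alpha>1$ the R\'enyi entropy of an equal mixture is the smaller of the two entropies, up to a bounded term. Hence $S_A^{(\alpha)}/\ell\to\frac12\log2$ at all times, whereas $\sigma^{(\alpha)}(K)=\log2\,\min(|K\cap\{v>0\}|,|K\cap\{v<0\}|)$. With this weight only $x\in[0,1]$ contributes to \eqref{eq:main}, and the integral vanishes as $\tau\to\infty$.

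\section{Diagonal and thermodynamic entropies}
\label{sec:diag}

We return to the states \eqref{eq:BTC}. Ref.~\cite{BTC} expressed the ratio between the diagonal entropy~\cite{Polk} and the thermodynamic one as
\be
r=\frac{-\int\dd p\,\sum_{j=1}^\nu x_j(p)\log x_j(p)}{\int\dd p\,\sum_{j=1}^\nu h(x_j(p))}\,,\qquad x_j(p)=n(k_j(p))\,,\qquad\sum_jx_j(p)=1\,.
\label{eq:ratio}
\ee
It identified the uniform point $x_j=1/\nu$ as a local maximum, and conjectured from numerical data that this maximum is global. In Appendix~\ref{app:ratio} we prove that, for $\nu\ge3$, every probability vector obeys
\be
-\sum_{j=1}^\nu x_j\log x_j\le r_*\sum_{j=1}^\nu h(x_j)\,,\qquad r_*=\frac{\log\nu}{\nu\log\nu-(\nu-1)\log(\nu-1)}\,.
\label{eq:rstar}
\ee
Integrating over $p$ gives $r\le r_*$. Equality holds when only one $a_l$ is nonzero, so the conjecture is true.

\section{Conclusions}
\label{sec:concl}

We have proved that, under free fermionic dynamics, the von Neumann entropy follows the semiclassical formula \eqref{eq:main} for every periodic initial state. Pairs, Gaussian multiplets and non-Gaussian multiplets differ only in the weight $\sigma$, a static property of the initial state. The proof needs only ballistic motion of single particles and the two inequalities \eqref{eq:cont} and \eqref{eq:add}.

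Several questions remain open. For a general state $\sigma$ is a many-body quantity with no closed form, although \eqref{eq:error} bounds the error of a finite-box evaluation. We have not determined the subleading corrections to \eqref{eq:main}. Our R\'enyi result does not cover generic interacting ground states, for which we expect it to hold. Finally, \eqref{eq:heis} relies on the linearity of the evolution, so interacting integrable dynamics requires a different method.

\appendix

\section{Proof of the continuity bound \eqref{eq:cont}}
\label{app:cont}

\emph{Removing one mode.} Order a basis of modes so that $f$ comes last and perform a Jordan--Wigner transformation. Removing $f$ then amounts to tracing out one qubit, whose occupation $n_f$ is at most $\bar n$. By subadditivity and the Araki--Lieb inequality, the entropy changes by at most $h(n_f)\le n_f\log(e/n_f)\le\eta(\bar n)$.

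\emph{Rotating one mode.} Let $V_0$ be a subspace and let $f,g$ be orthonormal vectors orthogonal to it. Let $S(\theta)$ be the entropy of $V_0$ together with the mode $f\cos\theta+g\sin\theta$. We claim that
\be
|S(\theta)-S(0)|\le4\,\eta(\bar n)\,|\theta|\,.
\label{eq:rot}
\ee
With the Jordan--Wigner ordering $V_0,f,g$, the rotation acts on the state as $e^{\pm\theta D}$, where $D=\sigma_f^+\sigma_g^--\sigma_f^-\sigma_g^+$ involves only the last two qubits. Then $S(\theta)$ is the entropy left after tracing out the qubit $g$. Both qubits have occupation at most $\bar n$ for every $\theta$.

By continuity we may assume that the density matrix has full rank. We purify it with an ancilla and, at a given $\theta$, write the Schmidt decomposition $\sum_i\sqrt{y_i}\,\ket i\ket{\bar i}$ between $(V_0,f)$ and $(g,\text{ancilla})$. With $a_{ij}=\langle i|\sigma_f^+|j\rangle$ and $b_{ij}=\langle\bar i|\sigma_g^-|\bar j\rangle$, the derivative of the reduced density matrix has diagonal entries $\pm2\,\mathrm{Re}\sum_j\sqrt{y_iy_j}\,(a_{ij}b_{ij}-a_{ji}b_{ji})$. Hence
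\be
|S'(\theta)|\le2\sum_{ij}\sqrt{y_iy_j}\,\Big|\log\frac{y_i}{y_j}\Big|\,|a_{ij}|\,|b_{ij}|\,.
\label{eq:deriv}
\ee
Bessel's inequality gives
\be
\sum_{ij}y_i|a_{ij}|^2\le\bar n\,,\qquad\sum_{ij}y_j|b_{ij}|^2\le\bar n\,,\qquad\sum_{ij}y_j|a_{ij}|^2\le1\,,\qquad\sum_{ij}y_i|b_{ij}|^2\le1\,.
\ee
Set $R=\log(e^2/\bar n)\ge2$ and split the sum in \eqref{eq:deriv} into three parts, applying the Cauchy--Schwarz inequality to each.
\begin{itemize}
\item[-] The terms with $|\log(y_i/y_j)|\le R$ contribute at most $R\bar n$.
\item[-] If $y_j=e^zy_i$ with $z>R$, then $\sqrt{y_iy_j}\,z=y_jze^{-z/2}\le y_jR\sqrt{\bar n}/e$, because $ze^{-z/2}$ decreases for $z\ge2$. Since $\sum y_j|a_{ij}||b_{ij}|\le\sqrt{\bar n}$, these terms contribute at most $R\bar n/e$.
\item[-] The terms with $y_i>e^Ry_j$ contribute at most $R\bar n/e$ in the same way.
\end{itemize}
Thus $|S'|\le2(1+2/e)\,\eta(\bar n)<4\eta(\bar n)$, which proves \eqref{eq:rot}.

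\emph{General projectors.} Let $r=\Tr P\ge r'=\Tr Q$. The singular value decomposition gives orthonormal bases $f_1,\dots,f_r$ and $f'_1,\dots,f'_{r'}$ of the two ranges with $\langle f_i,f_j'\rangle=\delta_{ij}\cos\theta_j$ and $\theta_j\in[0,\pi/2]$. For $\theta_i>0$ we can write $f_i'=f_i\cos\theta_i+g_i\sin\theta_i$, where the $g_i$ are orthonormal and orthogonal to all $f_j$. Moreover,
\be
\|P-Q\|_2^2=r-r'+2\sum_i\sin^2\theta_i\,.
\ee
We pass from $P$ to $Q$ by removing $r-r'$ modes and then rotating the others one at a time. Since $4\theta\le2\pi\sin\theta$ on $[0,\pi/2]$,
\be
|S[P]-S[Q]|\le\pi\,\eta(\bar n)\Big(r-r'+2\sum_i\sin\theta_i\Big)\,.
\ee
The bracket is a sum of $r+r'$ terms whose squares add up to $\|P-Q\|_2^2$. The Cauchy--Schwarz inequality gives \eqref{eq:cont}.

\section{Existence of the weight \eqref{eq:sigma}}
\label{app:sigma}

We first prove \eqref{eq:conc}. Write $m^{-d}\sum_\kappa$ as an integral over labels $\kappa_0=(k_0,b)$, with the summand evaluated at the grid point $k$ nearest to $k_0$. Suppose that $k_0\notin Z$ and that $f$ is continuous at $\kappa_0$, which holds almost everywhere. As $m\to\infty$ we have $k\to k_0$, and $k'\to k_0$ in probability because the Fej\'er kernel $F_m$ concentrates at zero. The probability of $b'\ne b$ vanishes because $u_b$ is continuous at $k_0$. So the integrand tends to zero, and dominated convergence gives \eqref{eq:conc}.

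Evaluating the Hilbert--Schmidt norm in the basis $\phi_\kappa$ gives
\be
\delta_m(K)=m^{-d}\sum_\kappa\mathbb E_\kappa|1_K(\kappa')-1_K(\kappa)|\,.
\label{eq:delta}
\ee
For regular $K$ it follows that $\delta_m\to0$. Also $|K|_m\to|K|$.

Now let $M$ be a multiple of $m$. Tile the box $B^{(M)}$ of side $M$ with the $B_j$, and set $Q'=\sum_jQ_{m,j}(K)$. The operators $\Pi_K1_{B_j}-Q_{m,j}(K)$ have disjoint sets of nonzero columns and equal norms, so $\|\Pi_K1_{B^{(M)}}-Q'\|_2^2=M^d\delta_m$. By the triangle inequality, $\|Q_M(K)-Q'\|_2\le M^{d/2}(\sqrt{\delta_m}+\sqrt{\delta_M})$. Equations \eqref{eq:cont} and \eqref{eq:add} then give
\be
|\sigma_M(K)-\sigma_m(K)|\le\pi\,\eta(\bar n)\,\big(|K|_M+|K|_m\big)^{1/2}\big(\sqrt{\delta_m}+\sqrt{\delta_M}\big)+\zeta_m\,.
\ee
Comparing both $\sigma_m$ and $\sigma_{m'}$ with $\sigma_{mm'}$ shows that the sequence is Cauchy. Letting $M\to\infty$ gives \eqref{eq:error}.

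\section{The infinite-time limit}
\label{app:late}

Extending one of the two sums from $B$ to $\mathbb Z$ changes $\avg{c^\dagger(\phi_k)c(\phi_{k'})}$ by at most $m^{-1}\sum_{x\in B,y\notin B}|\avg{c_x^\dagger c_y}|$, which tends to zero by (ii). Therefore, uniformly on the grid,
\be
\avg{c^\dagger(\phi_k)c(\phi_k)}=n(k)+o(1)\,,\qquad\avg{c^\dagger(\phi_k)c(\phi_{k'})}=o(1)\quad\text{if }k-k'\notin\tfrac{2\pi}\nu\mathbb Z\,.
\label{eq:two}
\ee
Subadditivity gives $\sigma(K)\le\int_K h(n(k))\,\dd k/2\pi$, and hence $\mathcal S(\tau)\le s_{\rm YY}$.

For the lower bound, fix $|u|<2J$ and let $k_1,k_2$ solve $v(k)=u$. We exclude the finitely many $u$ for which $k_1-k_2\in\frac{2\pi}\nu\mathbb Z$. For large $\tau$, the set $K=\{u\le v\le u+1/\tau\}$ consists of two intervals shrinking to $k_1$ and $k_2$. Their measures are $(w_i+o(1))/\tau$, with $w_i=1/(2\pi|v'(k_i)|)$.

Fix a large $\Lambda$ and take $m=\nu\lceil\Lambda\tau/\nu\rceil$. The two intervals contain $r_i=\Lambda w_i+O(1)$ grid points, a number that stays bounded as $\tau\to\infty$. By (ii), a connected correlation of $2l$ of the corresponding mode operators is $O(m^{1-l})$, and so vanishes in the limit for $l\ge2$. This is the mechanism of the fermionic central limit theorem~\cite{Hudson}. Together with (iii) and \eqref{eq:two}, it shows that the state of these modes approaches a product state with occupations $n(k_i)$. Entropy is continuous in finite dimension, so
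\be
m\,\sigma_m(K)=r_1h(n(k_1))+r_2h(n(k_2))+o(1)\,.
\label{eq:clt}
\ee

It remains to compare $\sigma_m$ with $\sigma$. From \eqref{eq:delta} and $\Tr\Pi_K1_B=m|K|$,
\be
m\,\delta_m(K)=m|K|-r_1-r_2+2\sum_{k\in K}\mathrm{Prob}_k(k'\notin K)\,.
\ee
Since $F_m(z)\le\pi/(2mz^2)$ for $|z|\le\pi$, the probability of $|k'-k|>z$ is at most $\pi/(mz)$. A grid point at least $l\ge1$ grid steps from both ends of its interval therefore has $\mathrm{Prob}_k(k'\notin K)\le1/(2l)$. Thus $m\delta_m=O(\log\Lambda)$. By \eqref{eq:error} and (i), $m|\sigma-\sigma_m|=O(\sqrt{\Lambda\log\Lambda})$, uniformly for large $\tau$.

We multiply this estimate and \eqref{eq:clt} by $\tau/m\to1/\Lambda$, and let $\tau\to\infty$ and then $\Lambda\to\infty$. The result is $\tau\sigma(K)\to\sum_iw_ih(n(k_i))$. Fatou's lemma applied to \eqref{eq:interval} gives
\be
\liminf_{\tau\to\infty}\mathcal S(\tau)\ge\int_{-2J}^{2J}\dd u\sum_{i=1,2}\frac{h(n(k_i))}{2\pi|v'(k_i)|}=s_{\rm YY}\,,
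\ee
which proves \eqref{eq:late}.

\section{Dilute multiplets}
\label{app:dilute}

In the state \eqref{eq:dilute} the matrix $\avg{c^\dagger_xc_y}$ is block diagonal over the cells, and each block is bounded by $\lambda$. We can thus take $\bar n=\lambda$, while $\zeta_m=0$. As $\eta(\lambda)/[\lambda\log(1/\lambda)]\to1$, Eq.~\eqref{eq:error} gives
\be
\limsup_{\lambda\to0}\frac{|\sigma(K)-\sigma_m(K)|}{\lambda\log(1/\lambda)}\le\pi\sqrt{2\delta_m(K)}\,.
\label{eq:exchange}
\ee
It is therefore enough to take $\lambda\to0$ at fixed $m$, and $m\to\infty$ afterwards.

At fixed $m$ the box is in the pure state $\ket0+\sqrt\lambda\,\ket\chi+O(\lambda)$, with $\ket\chi=\sum_j\Psi_j^\dagger\ket0$. Decompose $\chi=\chi_{\rm in}+\chi_{\rm out}+\chi_{\rm split}$, according to whether all, none, or only some of the momenta lie in $K$. The unitary $\exp[\sqrt\lambda\,(|0\rangle\langle\chi_{\rm in}|-|\chi_{\rm in}\rangle\langle0|)]$ on the Fock space of $K$, and its analogue on the complement, do not change the entropy. They bring the state to $\ket0+\sqrt\lambda\,\ket{\chi_{\rm split}}+O(\lambda)$.

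The vector $\chi_{\rm split}$ is orthogonal to the vacuum on both sides. By Weyl's inequality for singular values, the Schmidt coefficients of the state are $1+O(\lambda)$ and $\sqrt\lambda\,z_i+O(\lambda)$, where $z_i$ are those of $\chi_{\rm split}$. Hence
\be
m\,\sigma_m(K)=\lambda\log(1/\lambda)\,\|\chi_{\rm split}\|^2+O(\lambda)\,.
\ee
The plane-wave amplitude of $\chi$ is $m^{-N/2}(m/\nu)\hat\Psi(k)$ on the $\nu m^{N-1}$ grid points with $\sum_ik_i\in\frac{2\pi}\nu\mathbb Z$, and zero elsewhere. So $\nu\|\chi_{\rm split}\|^2/m$ is the average over these points of $|\hat\Psi|^2$ times the indicator of the split configurations. For regular $K$ this Riemann sum converges to their $\mu$-measure. The same computation with $\|\chi\|^2=m/\nu$ shows that $\mu$ is normalised. Together with \eqref{eq:exchange}, this proves \eqref{eq:split}.

\section{R\'enyi entropies}
\label{app:renyi}

The existence of $\sigma$ and the proof of \eqref{eq:main} use only \eqref{eq:cont}, \eqref{eq:add} and the bound $\log2$ on the entropy per mode. We replace the first two as follows.

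\emph{Continuity.} Removing a mode changes $S^{(\alpha)}$ by at most $\log2$~\cite{vDH}. For a rotation, let $Y$ be the coefficient matrix of the purified state of Appendix~\ref{app:cont}, so that $\Tr\boldsymbol\rho^\alpha=\Tr|Y|^{2\alpha}$. The operator $e^{\pm\theta D}-1=\pm D\sin\theta+D^2(1-\cos\theta)$ is a sum of four product operators of norm at most $\theta$. Each maps $Y$ to a matrix whose singular values are at most $\theta$ times those of $Y$.

For $\alpha\ge1/2$, the triangle inequality for Schatten norms shows that $\Tr|Y|^{2\alpha}$ grows by at most a factor $(1+4\theta)^{2\alpha}$. A sharper bound of this kind is in Ref.~\cite{Kim}. For $\alpha<1/2$, the inequality $\Tr|Y+Y'|^{2\alpha}\le\Tr|Y|^{2\alpha}+\Tr|Y'|^{2\alpha}$~\cite{McC} gives a factor $1+4\theta^{2\alpha}$. The same holds for the inverse rotation. So $S^{(\alpha)}$ changes by at most a constant times $\theta^\beta$, with $\beta=\min(1,2\alpha)$. Summing over the angles and using H\"older's inequality, we obtain
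\be
\big|S^{(\alpha)}[P]-S^{(\alpha)}[Q]\big|\le C_\alpha\,(\Tr P+\Tr Q)^{1-\beta/2}\,\|P-Q\|_2^\beta\,.
\ee

\emph{Approximate additivity.} Delete from the circuit every gate that straddles two boxes, together with all gates in its forward light cone. The remaining circuit prepares a product over the boxes, for which $S^{(\alpha)}$ is exactly additive. The true state is recovered by applying the deleted gates afterwards. Those that affect the cube of side $M$ act on a subspace $W$ of $O(M^d/m)$ modes.

For a subspace $V$ in the cube, these gates leave the entropy of $V+W$ unchanged. In any state, the entropies of $V$ and $V+W$ differ by at most $\dim W\log2$. The gates therefore change the entropy of $V$ by $O(M^d/m)$. Applying this to $\sum_jQ_j$, and to each $Q_j$ with $M=m$, gives
\be
\Big|\sum_jS^{(\alpha)}[Q_j]-S^{(\alpha)}\Big[\sum_jQ_j\Big]\Big|=O(M^d/m)\,.
\ee
With these two bounds, Appendix~\ref{app:sigma} and Steps 1--4 go through as before.

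\section{Proof of \eqref{eq:rstar}}
\label{app:ratio}

For $\nu\ge3$ we have $0<(\nu-1)\log\frac\nu{\nu-1}<1<\log\nu$, so $1/2<r_*<1$. The claim is that $\sum_j\omega(x_j)\ge0$ on the simplex, where
\be
\omega(x)=(1-r_*)\,x\log x-r_*(1-x)\log(1-x)\,.
\ee
The sum vanishes at the vertices and at the uniform point. Suppose that its minimum is negative.

Since $\omega'(0^+)=-\infty$, the minimiser has no zero coordinate, and so $\omega'(x_j)$ does not depend on $j$. The function $\omega''(x)=(1-r_*)/x-r_*/(1-x)$ is strictly decreasing. The coordinates, which are not all equal, therefore take exactly two values, and $\omega''<0$ at the larger one. This value occurs only once, for otherwise moving two such coordinates in opposite directions would lower the sum. The minimum is thus a value of
\be
f(y)=\omega(y)+(\nu-1)\,\omega\Big(\frac{1-y}{\nu-1}\Big)\,,\qquad\frac1\nu\le y\le1\,.
\ee
We have $f(1/\nu)=f'(1/\nu)=f(1)=0$, and
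\be
y\,f''(y)=1-r_*-(2r_*-1)\frac y{1-y}-r_*\frac y{\nu-2+y}
\ee
is strictly decreasing. If $f''$ were negative throughout, we would have $f(1)<0$. So $f$ is first convex and then concave. It is non-negative on the convex part because $f(1/\nu)=f'(1/\nu)=0$. It is non-negative on the concave part because it is non-negative at both ends of that part. This contradicts the assumption.

\end{document}
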